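\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf Decay estimates for a class of non-radial wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\quad We extend the decay estimates of Guo, Peng and Wang to groups $e^{it\phi(D)}$ with non-radial $\phi$, whose Hessian may degenerate in any number of directions. The main tool is a bound for $\int_{\R^d}e^{i\lambda\Phi}b$, $d\ge2$, under the assumption $|\det\nabla^2\Phi|\ge\delta$. The expected bound $\lambda^{-d/2}\delta^{-1/2}$ holds up to $\delta^{-\eps}$ for $d=2$ and fails for every $d\ge3$. We prove the bounds $\lambda^{-(d+1)/3}\delta^{-1/2-\eps}$ and $\lambda^{-d/2}\delta^{-3/4}$. The exponent $(d+1)/3$ is optimal in each dimension, and $3/4$ is the smallest exponent valid in all dimensions.

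{\bf Keywords:}\quad Decay estimates, non-radial symbols, Hessian determinant

{\bf MS Classification:}\quad 42B20, 35B45

\section{Introduction}

This paper concerns the time decay of solutions to
\[
i\partial_tu=-\phi(D)u,\qquad u(0)=u_0,
\]
where $D=-i\nabla$ and $\phi:\R^n\setminus\{0\}\to\R$ is smooth. For radial $\phi$, Guo, Peng and Wang \cite{GPW} obtained frequency localized $L^1\to L^\infty$ estimates from the sizes of the first two radial derivatives. Their proof uses Bessel functions, and they point out that it is hard to adapt to non-radial symbols. Refinements for radial symbols can be found in \cite{COX,Mel}.

Without symmetry, the natural measure of dispersion is $\det\nabla^2\phi$; see Kenig, Ponce and Vega \cite{KPV}. After rescaling one has to estimate
\[
I(\lambda)=\int_{\R^d}e^{i\lambda\Phi(x)}b(x)\,dx,\qquad |\det\nabla^2\Phi|\ge\delta,
\]
where $\delta$ is a power of the frequency. Alazard, Burq and Zuily \cite{ABZ} proved $|I(\lambda)|\lesssim\lambda^{-d/2}\delta^{-1-d}$, and $|I(\lambda)|\lesssim\lambda^{-d/2}\delta^{-1}$ when $\nabla\Phi$ is injective. They remarked that one could expect $\delta^{-1/2}$. Lee and Oh \cite{LO} obtained the same powers of $\delta$ with less smoothness, and Guo \cite{Guo} gave uniform expansions near a critical point. In two dimensions, Gressman \cite{Gr2} studied amplitudes cut off to $\{|\det\nabla^2\Phi|\sim\delta\}$. He proved the expected bound, up to a logarithm, under a Newton polygon condition, and disproved it for a phase whose Hessian determinant changes sign. As far as we know, the powers in \cite{ABZ} have not been improved for general phases.

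Write $\mu_1(A)\ge\mu_2(A)\ge\cdots$ for the moduli of the eigenvalues of a symmetric matrix $A$. Fix an integer $0\le d\le n$, the number of directions that may degenerate. We use the following conditions, in which the bound on $\mu_{n-d}$ is omitted if $d=n$.

\smallskip
(H1) For some $m_1\in\R$ and all $j\ge2$,
\[
|\nabla^j\phi|\lesssim_j|\xi|^{m_1-j},\qquad \mu_{n-d}(\nabla^2\phi)\gtrsim|\xi|^{m_1-2},\qquad |\xi|\ge1/4.
\]

(H2) The same bounds hold with some $m_2\in\R$ for $0<|\xi|\le4$.

(H3) For some $\alpha_1\le m_1$,
\[
|\det\nabla^2\phi|\gtrsim|\xi|^{(n-d)(m_1-2)+d(\alpha_1-2)},\qquad|\xi|\ge1/4.
\]

(H4) The same bound holds with $m_2$ and some $\alpha_2\ge m_2$ for $0<|\xi|\le4$.

\begin{remark}\rm
For radial $\phi$ the eigenvalues of the Hessian are $\phi''(r)$ and, $n-1$ times, $\phi'(r)/r$. So the hypotheses of \cite{GPW} imply ours with $d=1$, and with $d=0$ when $\alpha_i=m_i$. The constants $1/4$ and $4$ only keep the cutoffs below inside the regions where the hypotheses hold.
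\end{remark}

Choose a smooth radial $\chi:\R^n\to[0,1]$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Put $\psi(\xi)=\chi(\xi)-\chi(2\xi)$, $\triangle_k=\psi(2^{-k}D)$ and $P_{\le0}=\chi(D)$. For $d\ge2$ and $0\le\beta\le d/2$ define
\[
\ell_d(\beta)=\begin{cases}
0,&0\le\beta\le1,\\
\frac{\beta-1}2,&1\le\beta\le\frac{d+1}3,\\
\frac{(d+2)\beta-2d}{2d-2},&\frac{d+1}3\le\beta\le\frac d2 .
\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{t1}
Let $\phi:\R^n\setminus\{0\}\to\R$ be smooth.\\
(a) If $k\ge0$ and (H1) holds, then
\begin{equation}\label{e1}
\|e^{it\phi(D)}\triangle_ku_0\|_\infty\lesssim|t|^{-\theta}2^{k(n-m_1\theta)}\|u_0\|_1,\qquad0\le\theta\le\tfrac{n-d}2.
\end{equation}
If (H3) also holds and $d\ge1$, then for $0\le\beta\le d/2$ and $\eps>0$,
\begin{equation}\label{e2}
\|e^{it\phi(D)}\triangle_ku_0\|_\infty\lesssim|t|^{-\frac{n-d}2-\beta}\,2^{k(n-m_1\frac{n-d}2-\alpha_1\beta)}\,2^{k(m_1-\alpha_1)(\ell_d(\beta)+\eps)}\|u_0\|_1 .
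\end{equation}
For $d=1$ the last power of $2$ is omitted.\\
(b) For $k\le0$, the same statements hold with (H2), (H4), $m_2$, $\alpha_2$ in place of (H1), (H3), $m_1$, $\alpha_1$.\\
(c) If (H2) holds with $m_2>0$, and $|\nabla\phi|\sim|\xi|^{m_2-1}$ for $0<|\xi|\le4$, then
\[
\|e^{it\phi(D)}P_{\le0}u_0\|_\infty\lesssim(1+|t|)^{-\theta}\|u_0\|_1,\qquad\theta=\min\Big(\frac n{m_2},\frac{n-d}2\Big).
\]
\end{theorem}

The cases $d\le1$ contain \cite[Theorem 1]{GPW} and need only classical tools. The cases $d\ge2$ rest on the next theorem. Here $B_\rho$ is the ball of radius $\rho$ about the origin.

\begin{theorem}\label{t2}
Let $d\ge2$ and $b\in C_0^\infty(B_1)$. Let $\Phi\in C^\infty(B_2)$ be real, with $|\det\nabla^2\Phi|\ge\delta$ on $B_2$ for some $0<\delta\le1$. Then for $\lambda\ge1$ and $\eps>0$,
\begin{equation}\label{e3}
|I(\lambda)|\le C\delta^{-\eps}\min\Big\{\lambda^{-1}\delta^{-\frac1d},\ \ \lambda^{-\frac{d+1}3}\delta^{-\frac12},\ \ \lambda^{-\frac d2}\delta^{-\frac34+\frac1{4(d-1)}}\Big\}.
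\end{equation}
The constant depends only on $d$, $\eps$ and upper bounds for $\|\nabla^2\Phi\|_{C^N}$ and $\|b\|_{C^N}$, where $N=N(d,\eps)$.
\end{theorem}

No injectivity is assumed, but we use more derivatives than \cite{ABZ,LO}.

\begin{remark}\rm
Proposition \ref{p3} below shows that the first two bounds in \eqref{e3} are optimal in every dimension, up to $\eps$. It also shows that the best exponent $\gamma_d$ in a bound $\lambda^{-d/2}\delta^{-\gamma_d-\eps}$ satisfies
\[
\frac34-\frac1{2d}\le\gamma_d\le\frac34-\frac1{4(d-1)}.
\]
Hence the power $\delta^{-1/2}$ suggested in \cite{ABZ} is correct up to $\eps$ exactly when $d\le2$. For $d=n$, the loss $\ell_d(\beta)$ in \eqref{e2} is optimal for all $\beta\le(d+1)/3$. We do not determine the optimal loss when $d\ge3$ and $(d+1)/3<\beta\le d/2$. There our upper and lower bounds for it differ by less than $1/4$.
\end{remark}

Our proof decomposes $I(\lambda)$ at the scale $\lambda^{-1/3}$; a decomposition at the scale $\lambda^{-1/2}$ was used in \cite{LO}. We restrict to one level of the phase by adapting the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Sublevel sets are measured with the area formula and bounds on multiplicities, an idea used for instance in \cite{Gr1}. The first bound in \eqref{e3} is of sublevel set type, and should be compared with \cite{Car,Gr1,CY}. For $d\ge3$ the other two decay faster than any bound by the largest sublevel set. The decisive step is to move along a line from a nearly stationary point to a critical or inflection point, and to use the determinant hypothesis there.

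We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The constants are independent of $t,k,\lambda,\delta$. Section 2 contains the proofs of Theorems \ref{t2} and \ref{t1}. Section 3 records the resulting Strichartz estimates, and Section 4 gives examples, including those which prove optimality.

\section{Decay Estimate}

A semialgebraic set or map has \emph{bounded complexity} if it is described by a bounded number of polynomial equations and inequalities of bounded degree. The coefficients are arbitrary.

\begin{lemma}\label{l1}
Assume that all the objects below are semialgebraic of bounded complexity, except the measurable set $E$.\\
{\rm(i)} If $W$ is a $\nu$-dimensional manifold, $F:W\to\R^\nu$ is $C^1$ and $E\subset W$, then $\int_E|dF_1\wedge\dots\wedge dF_\nu|\lesssim|F(E)|$.\\
{\rm(ii)} If a coordinate projection $\Gamma\to\R^\nu$ has finite fibres, they have $O(1)$ points. Apart from a subset with null projection, $\Gamma$ is a union of $O(1)$ smooth graphs of bounded complexity over open sets.\\
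{\rm(iii)} Let $f$ be a real polynomial, let $a$ be a real polynomial on a ball and zero outside it, and put $G(s)=\int_{f\le s}a\,dx$. For each $M$ there is a nonempty set $\Sigma\subset\R$ of $O(1)$ points such that
\[
|G^{(j)}(s)|\lesssim\|a\|_1\,{\rm dist}(s,\Sigma)^{-j},\qquad s\notin\Sigma,\quad j\le M.
\]
\end{lemma}

\begin{proof}
Semialgebraic sets of bounded complexity have boundedly many components, and decompose into boundedly many smooth cells \cite{BCR}. This gives (ii). It also bounds the number of regular points in a fibre of $F$, so (i) follows from the area formula.

Parameter integrals of semialgebraic functions are definable in $\R_{\rm an,exp}$ \cite[Theorem 1.3]{CM}, and this structure is o-minimal \cite{DMM}. We apply this to $G$, with all coefficients as parameters. By cell decomposition, there is a set $\Sigma$ of boundedly many points such that $G,\dots,G^{(M)}$ exist and are monotone on each component of $\R\setminus\Sigma$. If $G^{(j)}$ is monotone on $[s-h,s+h]$, then $h|G^{(j)}(s)|\le2\sup_{[s-h,s+h]}|G^{(j-1)}|$. Induction on $j$ gives (iii).
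\end{proof}

For a phase $f$ put $\mu_j(x)=\mu_j(\nabla^2f(x))$ and $S(x)=\prod_j\max(1,\mu_j(x))$.

\begin{lemma}\label{l2}
Let $|\nabla^jf|\lesssim1$ on $x_0+B_1$ for $j\ge3$, and let $a$ be supported in this ball with bounded derivatives. Split $\nabla^2f(x_0)=H'\oplus H''$ according to the eigenvalues of modulus $>1$ and $\le1$, and correspondingly $\nabla f(x_0)=(\xi',\xi'')$. Put $h=-(H')^{-1}\xi'$ and $s_0=f(x_0)+\frac12\xi'\cdot h$. Then for $1/2\le\tau\le2$ and $j\le M$,
\[
\int e^{i\tau f}a\,dx=S(x_0)^{-1/2}e^{i\tau s_0}A(\tau),\qquad|A^{(j)}(\tau)|\lesssim_M(1+|h|+|\xi''|)^{-M}.
\]
For each $M$, only finitely many derivatives of $f$ and $a$ are used.
\end{lemma}

\begin{proof}
Write $x=x_0+(y',y'')$. Taylor's formula gives
\[
f(x)=s_0+\tfrac12H'(y'-h)\cdot(y'-h)+\xi''\cdot y''+w(y),
\]
where $w$ has bounded derivatives. Let $v_\tau(y')=\int e^{i\tau\xi''\cdot y''}e^{i\tau w}a\,dy''$. This function is supported in the unit ball, and its derivatives in $(y',\tau)$ decay rapidly in $\xi''$. By the formula for the Fourier transform of an imaginary Gaussian, our integral equals
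\[
c\,\tau^{-{\rm rank}\,H'/2}|\det H'|^{-1/2}e^{i\tau s_0}\big(e^{-\frac i{2\tau}(H')^{-1}D\cdot D}v_\tau\big)(h).
\]
Since $\|(H')^{-1}\|\le1$, the derivatives of this multiplier grow at most polynomially, uniformly in $H'$. Integration by parts in the Fourier variable gives the decay in $h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
We may assume that $b$ is real and that $\eps$ and $\delta$ are small. We may also assume $\lambda\ge\delta^{-1/d}$, since otherwise the minimum in \eqref{e3} is at least $1$. Put
\[
R=\lambda^{1/3},\qquad f(x)=\lambda\Phi(x/R),\qquad a(x)=b(x/R),\qquad J=\Big|\int e^{if}a\Big|=R^d|I(\lambda)|.
\]
Then
\begin{equation}\label{e4}
|\nabla^jf|\lesssim R^{3-j}\quad(j\ge2),\qquad|\det\nabla^2f|\ge\Delta:=\delta R^d\ge R^{-2d}.
\end{equation}
We split $a$ into $O(R^d)$ pieces by a partition of unity on unit balls centred at points $x_0\in d^{-1}\mathbb Z^d$.

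\textbf{Step 1.} We first treat $\lambda\ge\delta^{-12}$. Here $\mu_d(x)\gtrsim R\delta\ge R^{3/4}$, so Lemma \ref{l2} gives
\[
J\lesssim\Delta^{-1/2}\sum_{x_0}(1+|h(x_0)|)^{-M}.
\]
For large $M$, the terms with $|h|>R^{1/2}$ sum to $O(1)$. If $|h|\le R^{1/2}$, the map $y\mapsto y-\nabla^2f(x_0)^{-1}\nabla f(x_0+y)$ is a contraction of $\{|y|\le2|h|\}$. So $f$ has a critical point within $2|h|$ of $x_0$. The sum is therefore $O(1+Z)$, where $Z$ is the number of critical points of $\Phi$ in $B_{3/2}$.

Cover $B_{3/2}$ by $O(\delta^{-d\eps})$ balls of radius $\delta^\eps$. On the double of each ball, $\Phi$ is within $O(\delta^4)$ in $C^2$ of a Taylor polynomial $T$ of degree $O(1/\eps)$. Since $\mu_d(\nabla^2\Phi)\gtrsim\delta$, the critical points of $\Phi$ are $c\delta$-separated. By the same contraction argument, each of them lies within $O(\delta^3)$ of a nondegenerate critical point of $T$. B\'ezout's theorem gives $Z\lesssim\delta^{-d\eps}$. Thus $|I(\lambda)|\lesssim\lambda^{-d/2}\delta^{-1/2-d\eps}$. As $\lambda\delta^{1/d}\ge1$, this implies \eqref{e3}.

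\textbf{Step 2.} From now on $\lambda\le\delta^{-12}$, so we may lose a factor $\lambda^{C(d)\eps}$. We reduce to polynomials. Let $\rho=\lambda^{-\eps}$ and $\zeta(y)=c(1-|y|^2)_+^{M_0}$, where $\int\zeta=1$ and $M_0=M_0(d,\eps)$ is large. Then
\[
I(\lambda)=\int\!\!\int e^{i\lambda\Phi(p+\rho y)}b(p+\rho y)\zeta(y)\,dy\,dp .
\]
Replace $\Phi$ and $b$ in the inner integral by their Taylor polynomials at $p$, of degree $O(d/\eps)$. The integral changes by $O(\lambda^{-10d})$, and the Hessian determinant stays at least $\delta/2$ in modulus for $|y|\le4$. Now divide the phase by $\rho^2$ and replace $\lambda$ by $\lambda\rho^2$.

After renaming, and discarding again the trivial case $\lambda<\delta^{-1/d}$, we may assume the following. The phase $f$ is a polynomial of bounded degree and satisfies \eqref{e4} on $B_{4R}$. The amplitude $a$ is a polynomial of bounded degree on $B_R$, vanishes outside $B_R$, and has $M_0-1$ bounded derivatives. We may also take $R$ large.

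Put $\Lambda=R^\eps$. We write $A\la B$ if $A\lesssim\Lambda^CB$ with $C$ depending only on $d$; this absorbs powers of $\log R$. The three bounds in \eqref{e3} follow from
\begin{equation}\label{e5}
J^d\Delta\la R^{d(d-2)},\qquad J^2\Delta\la R^{d-2},\qquad J^2\Delta\la\delta^{-\frac{d-2}{2d-2}}.
\end{equation}
Since $\Delta\lesssim R^d$, errors of size $R^{-d}$ in $J$ are negligible.

\textbf{Step 3.} We restrict to one level of $f$. Take $\vartheta\in C_0^\infty(1/2,2)$ with $\vartheta(1)=1$, and set
\[
W(s)=\frac1{2\pi}\int e^{-i\tau s}\vartheta(\tau)\int e^{i\tau f}a\,dx\,d\tau .
\]
Fourier inversion gives $J=|\int e^{is}W(s)\,ds|$. Moreover $W=\kappa'*G$, where $G$ is as in Lemma \ref{l1}(iii) and $\kappa(s)=\frac1{2\pi}\int e^{-i\tau s}\vartheta(\tau)\,d\tau$. The function $\kappa$ is Schwartz and all its moments vanish. Expanding $G$ about $s$, we get
\[
|W(s)|\lesssim R^d\,{\rm dist}(s,\Sigma)^{-M}\qquad\text{if }{\rm dist}(s,\Sigma)\ge1.
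\]
For $M$ large, it follows that $J\lesssim\Lambda|W(s)|+R^{-10d}$ for some $s$, which we now fix.

By Lemma \ref{l2} and integration by parts in $\tau$,
\[
|W(s)|\lesssim\sum_{x_0}S(x_0)^{-1/2}(1+|h|+|\xi''|+|s_0-s|)^{-M}.
\]
The terms in which the bracket exceeds $\Lambda$ are negligible. For each remaining term consider $x=x_0+(h,0)$. By \eqref{e4},
\[
|\nabla f(x)|\lesssim\Lambda^2,\qquad|f(x)-s|\lesssim\Lambda^3,\qquad S(x)\la S(x_0).
\]
A unit ball contains $O(\Lambda^d)$ of these points. Hence there is a $1$-separated set $X\subset B_{2R}$ such that, up to a negligible error,
\begin{equation}\label{e6}
J\la\sum_{x\in X}S(x)^{-1/2},\qquad|\nabla f|+|f-s|\le\Lambda^4\ \text{ on }X.
\end{equation}
We may assume that $X$ is nonempty.

\textbf{Step 4.} We remove the directions in which the Hessian is large. For $x\in X$, one of the intervals $(\Lambda^i,\Lambda^{i+1}]$, $5\le i\le d+5$, contains no $\mu_j(x)$. Let $r$ be the number of $\mu_j(x)$ above this interval. With the convention $\mu_{d+1}=0$, we have $\mu_{r+1}\la1$. If $r\ge1$, we also have $\mu_r\ge\Lambda^6$ and $\mu_r\ge\Lambda\mu_{r+1}$. Write
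\[
\nabla^2f(x)=U^TD_0U+O(\mu_{r+1}),
\]
where $D_0$ is the diagonal matrix of the $r$ large eigenvalues and $U$ has $r$ orthonormal rows. By the Cauchy--Binet formula, some $r$ columns of $U$ form a matrix $U_1$ with $\|U_1^{-1}\|\lesssim1$. Call the corresponding coordinates $y\in\R^r$ and the others $z\in\R^\nu$, where $\nu=d-r$.

By pigeonholing we may assume that $r$ and this splitting are the same for all $x\in X$. We may also assume that $\mu_r\sim\sigma\le R$ and $\mu_1\cdots\mu_r\sim S$, with fixed numbers $\sigma$ and $S$. If $r=0$, put $\sigma=R$ and $S=1$. Then
\begin{equation}\label{e7}
J\la S^{-1/2}\,\#X,\qquad S\lesssim R^{r-1}\sigma.
\end{equation}

On $x+B_{c\sigma}$, with $c$ small, $\nabla^2f$ differs from $U^TD_0U$ by a small multiple of $\sigma$. So on this ball
\[
\|f_{yy}^{-1}\|\lesssim\sigma^{-1},\qquad\|f_{yy}^{-1}f_{yz}\|\lesssim1,\qquad|\det f_{yy}|\sim S.
\]
Define
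\[
V=\{p\in B_{3R}:\ f_y(p)=0,\ C^{-1}S<|\det f_{yy}(p)|<CS\},\qquad g=f|_V,
\]
with $V=B_{3R}$ if $r=0$. This is a manifold of bounded complexity on which $z$ gives local coordinates. We differentiate in $z$ and measure subsets of $V$ by $dz$. Then $\nabla g=f_z$ and $\nabla^2g=f_{zz}-f_{zy}f_{yy}^{-1}f_{yz}$, so
\begin{equation}\label{e8}
|\det\nabla^2g|\gtrsim\Delta':=\Delta/S\gtrsim R^{-3d}.
\end{equation}

For $x=(y_x,z_x)\in X$ consider the map $p\mapsto\sigma^{-1}f_{yy}(x)^{-1}f_y(x+\sigma p)$. It is $O(\Lambda^4\sigma^{-2})$ at $0$, its derivatives are bounded near $0$, and its $y$-derivative at $0$ is the identity. By the implicit function theorem, $V$ contains a graph $y=Y(z)$ over $|z-z_x|\le c'\sigma$, with $|Y(z_x)-y_x|\le1$ and $|\nabla^jY|\lesssim\sigma^{1-j}$ for $j\ge1$. By the chain rule and \eqref{e4}, on this graph
\begin{equation}\label{e9}
|\nabla^jg|\lesssim_jR\sigma^{2-j},\qquad j\ge2.
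\end{equation}

Let $p$ be a point of the graph with $|z-z_x|\le1$, so that $|p-x|\lesssim1$. From $f_y(p)=0$ and \eqref{e6} we get $|U_1^TD_0U(p-x)|\la1$. Hence $|\nabla^2f(x)(p-x)|\la1$, and Taylor's formula gives
\begin{equation}\label{e10}
|g-s|+|\nabla g|\la1
\end{equation}
at $p$. These unit patches have bounded overlap as $x$ ranges over $X$.

If $\nu=0$, then $V$ has $O(1)$ points and $\Delta\lesssim S$, so $J^2\Delta\la1$. Suppose $\nu\ge1$. By \eqref{e8} and Lemma \ref{l1}(i),
\begin{equation}\label{e11}
|\{p\in V:|\nabla g(p)|\le P\}|\lesssim P^\nu/\Delta'\qquad\text{for all }P>0.
\end{equation}
In particular we may discard the points where $|\nabla g|\le R^{-10d}$. Pigeonholing, we find $P$ with $R^{-10d}\le P\la1$, and a subset $E$ of the union of the patches, such that $|\nabla g|\sim P$ on $E$ and $\#X\la|E|$.

\textbf{Step 5.} We prove the main estimate for $E$. Choose $N_1\ge2$ with $\Lambda^{-N_1}\le R^{-20d}$, and at each point of $E$ put
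\[
L=\min\Big\{\sigma/\Lambda,\ \min_{2\le j\le N_1}\big(P/|\nabla^jg|\big)^{1/(j-1)}\Big\}\gtrsim R^{-11d}.
\]
Fix a constant $K$ and consider the ball of radius $KL$ about this point, in the graph. By \eqref{e9}, $\nabla g$ differs there from its Taylor polynomial of degree $N_1-1$ by $O(R^2\Lambda^{-N_1})=o(P)$. The corresponding error for $\nabla^2g$ is $o(P/L)$. So on this ball
\begin{equation}\label{e12}
|\nabla g|\lesssim P,\qquad|\nabla^2g|\lesssim P/L,\qquad|g-s|\la1+PL.
\end{equation}

Fix a finite set of unit vectors on which no nonzero form of degree at most $N_1+1$ vanishes identically. By equivalence of norms, for each $j\le N_1$ it contains a vector $v$ with $|\partial_vg|\,|\partial_v^jg|\gtrsim|\nabla g|\,|\nabla^jg|$. So we can choose $v$ with $|\partial_vg|\gtrsim P$ and, if $L<\sigma/\Lambda$, also $|\partial_v^jg|\gtrsim PL^{1-j}$ for some $2\le j\le N_1$.

Pigeonholing once more, we assume that $v$, the dyadic size of $L$, and the alternative $L=\sigma/\Lambda$ or $L<\sigma/\Lambda$ are the same throughout $E$. Rotate $z=(z_1,z')$ so that $v=e_1$, and write $g_1,g_{11}$ for the derivatives in $z_1$. Let $A\subset\R^{\nu-1}$ be the $z'$-projection of $E$.

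Apply Lemma \ref{l1}(i) to $g$ on each curve $\{z'={\rm const}\}$ in $V$. By \eqref{e10}, the slices of $E$ have length $\la1/P$. Together with \eqref{e11}, this gives
\begin{equation}\label{e13}
|E|\la|A|/P\lesssim R^{\nu-1}/P,\qquad|E|\Delta'\lesssim P^\nu,\qquad|E|\lesssim R^\nu.
\end{equation}
If $\nu=1$, we conclude that $|E|^2\Delta'\la1$, so again $J^2\Delta\la1$. For $\nu\ge2$ we claim that
\begin{equation}\label{e14}
|E|^2\Delta'\la(PR)^{\nu-2}\,R/\sigma .
\end{equation}

\textbf{Case 1.} $L=\sigma/\Lambda$. Over each $z'\in A$, the manifold $V$ contains a segment of length $L$ on which $|\nabla g|\lesssim P$. By \eqref{e11}, $|A|L\Delta'\lesssim P^\nu$. Multiplying by $|A|\lesssim R^{\nu-1}$ and using $|E|\la|A|/P$, we get \eqref{e14}.

\textbf{Case 2.} $L<\sigma/\Lambda$. At a point of $E$ consider $u(\tau)=P^{-1}g_1(z_1+L\tau,z')$. For bounded $\tau$, it is within $o(1)$ of a polynomial of bounded degree with bounded coefficients. At least one coefficient of positive order is $\gtrsim1$ in modulus. By equivalence of norms, the maximum modulus of this polynomial on each of $[-K,0]$ and $[0,K]$ is $\gtrsim K$ for $K\ge1$. For a large constant $K$, therefore, $|u|$ exceeds $|u(0)|$ somewhere on each side of $0$. So $|u|$ has a local minimum in $(-K,K)$, and there $uu'=0$. This zero is isolated, because $u$ is analytic and nonconstant.

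Let $\Gamma\subset V$ be the set of zeros of $g_1g_{11}$ that are isolated on their curve $\{z'={\rm const}\}$. It has bounded complexity and finite fibres over $z'$. We have shown that each point of $E$ lies within distance $O(L)$, along its curve, of a point of $\Gamma$ at which \eqref{e12} holds. By Lemma \ref{l1}(ii), the slices of $E$ have length $O(L)$. Thus
\begin{equation}\label{e15}
|E|\la|A|\min(L,1/P)\sim|A|\,L/(1+PL).
\end{equation}
The same lemma gives a smooth graph $z'\mapsto\gamma(z')\in V$ of bounded complexity, on which either $g_{11}=0$ or $g_1=0$. It also gives a set $A'$ with $|A'|\gtrsim|A|$ such that \eqref{e12} holds on $\gamma(A')$.

Put $F=(\nabla g)\circ\gamma$. Each $\partial_jF$, $2\le j\le\nu$, is the sum of $\nabla^2g\,e_j$ and a multiple of $\nabla^2g\,e_1$. Hence
\begin{equation}\label{e16}
\Delta'\lesssim|\det\nabla^2g|=|\det(\nabla^2g\,e_1,\partial_2F,\dots,\partial_\nu F)|.
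\end{equation}
We also note that a smooth function $q(z')$ of bounded complexity satisfies
\begin{equation}\label{e17}
\int_{A'}|\nabla q|\,dz'\lesssim R^{\nu-2}\sup_{A'}|q|.
\end{equation}
This is Lemma \ref{l1}(i) for the maps obtained by replacing one coordinate of $z'$ with $q$.

\textbf{Case 2a.} $g_{11}=0$ on the graph. Let $q=g_1\circ\gamma$. Then $\partial_jq=g_{1j}$, so $\nabla^2g\,e_1=(0,\nabla q)$. By \eqref{e16},
\[
\Delta'\lesssim|\nabla q|\,|\partial_2F\wedge\dots\wedge\partial_\nu F|.
\]
By \eqref{e17}, the first factor has integral $O(PR^{\nu-2})$ over $A'$. By Lemma \ref{l1}(i), applied to each choice of $\nu-1$ components of $F$, the second has integral $O(P^{\nu-1})$. The Cauchy--Schwarz inequality gives $|A'|^2\Delta'\lesssim P^\nu R^{\nu-2}$. Since $|E|\la|A|/P$, we obtain \eqref{e14}.

\textbf{Case 2b.} $g_1=0$ on the graph. Let $q=g\circ\gamma-s$, so that $F=(0,\nabla q)$. The determinant in \eqref{e16} equals $g_{11}\det\nabla^2q$. By \eqref{e12}, $|\det\nabla^2q|\gtrsim\Delta'L/P$ on $A'$. By \eqref{e17} and Chebyshev's inequality, on at least half of $A'$ we have
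\[
|\nabla q|\la\min\big\{P,\ (1+PL)R^{\nu-2}/|A'|\big\}.
\]
Applying Lemma \ref{l1}(i) to $\nabla q$ on this half gives
\[
|A'|\,\Delta'L/P\la P^{\nu-2}(1+PL)R^{\nu-2}/|A'|.
\]
With \eqref{e15}, this yields $|E|^2\Delta'\la\frac{PL}{1+PL}(PR)^{\nu-2}$. The claim \eqref{e14} is proved.

\textbf{Step 6.} We deduce \eqref{e5}. If $\nu\le1$, we have $J^2\Delta\la1$, which implies \eqref{e5} because $\Delta\ge R^{-2d}$.

Let $\nu\ge2$, and write $R/\sigma=R^e$ and $w=\nu+e$. Then $0\le e\le1$, and $e=0$ if $r=0$, so $2\le w\le d$. By \eqref{e7}, $J^2\Delta\la|E|^2\Delta'$ and $S\lesssim R^{d-w}$. Since $P\la1$, \eqref{e14} and \eqref{e13} give
\[
J^2\Delta\la R^{w-2},\qquad J^2\Delta\la1/\Delta'\lesssim\delta^{-1}R^{-w}.
\]
The first of these implies the second bound in \eqref{e5}. Their geometric mean, with weights $\frac w{2w-2}$ and $\frac{w-2}{2w-2}$, is $\delta^{-(w-2)/(2w-2)}$. This implies the third bound, since $w\le d$.

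Finally, multiply \eqref{e14} by the $(\nu-2)$-th power of $|E|\la R^{\nu-1}/P$. This gives $|E|^\nu\Delta'\la R^{\nu(\nu-2)+e}$. Using $|E|\lesssim R^\nu$ and $S\gtrsim1$, we get
\[
J^d\Delta\la|E|^d\Delta'\la R^{\nu(d-2)+e}\le R^{d(d-2)}.
\]
The last inequality holds because either $r=e=0$, or $r\ge1$ and $d\ge3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
We prove (a) and (b) together, writing $m,\alpha$ for the relevant pair. Assume $t>0$, and put $\lambda=t2^{km}$ and $\eta=2^{k(\alpha-m)}\le1$. The convolution kernel of $e^{it\phi(D)}\triangle_k$ is
\[
K_k(x)=c\,2^{kn}\int e^{i\lambda\Psi(\xi)}\psi(\xi)\,d\xi,\qquad\Psi(\xi)=2^{-km}\phi(2^k\xi)+\lambda^{-1}2^kx\cdot\xi.
\]
On $1/4\le|\xi|\le4$, the derivatives of $\Psi$ of order at least $2$ are bounded, and $\mu_{n-d}(\nabla^2\Psi)\gtrsim1$. Under (H3) or (H4), also $|\det\nabla^2\Psi|\gtrsim\eta^d$. For $\lambda\le1$ the trivial bound $|K_k|\lesssim2^{kn}$ suffices, so let $\lambda\ge1$.

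Split $\psi$ into $O(1)$ pieces supported in balls of a small fixed radius $\rho$. At the centre $\xi_0$ of a ball, choose orthogonal coordinates $\xi=(y,z)\in\R^{n-d}\times\R^d$ with $\|\Psi_{yy}^{-1}\|\lesssim1$. If $|\Psi_y(\xi_0)|\ge C\rho$, the piece is $O(\lambda^{-n})$ by integration by parts. Otherwise $\Psi_y=0$ has a smooth solution $y=Y(z)$ for $|z-z_0|<2\rho$. By stationary phase with parameters \cite[Section 1.1]{Sog}, the piece equals
\[
\lambda^{-\frac{n-d}2}\int_{\R^d}e^{i\lambda\Phi(z)}b_\lambda(z)\,dz,\qquad\Phi(z)=\Psi(Y(z),z).
\]
Here $b_\lambda$ is supported in $|z-z_0|<\rho$, and the derivatives of $b_\lambda$ and $\nabla^2\Phi$ are uniformly bounded. This proves \eqref{e1}.

Under (H3) or (H4) we have $|\det\nabla^2\Phi|=|\det\nabla^2\Psi|/|\det\Psi_{yy}|\gtrsim\eta^d$. For $d=1$, van der Corput's lemma bounds the last integral by $C(\lambda\eta)^{-\beta}$ for $0\le\beta\le1/2$. For $d\ge2$, the trivial bound and Theorem \ref{t2} bound it by
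\[
C(\lambda\eta)^{-\beta}\eta^{-\ell_d(\beta)-\eps},\qquad\beta=0,\ 1,\ \tfrac{d+1}3,\ \tfrac d2.
\]
Since $\ell_d$ is affine between these values, the bound holds for all $0\le\beta\le d/2$. Substituting the values of $\lambda$ and $\eta$ gives \eqref{e2}.

For (c), we sum the bound $|K_k|\lesssim2^{kn}(1+t2^{km_2})^{-(n-d)/2}$ over $k\le0$. This gives the result unless $n/m_2=(n-d)/2$. In that case $m_2\ge2$. For fixed $x$ and $t$, all but $O(1)$ values of $k$ then satisfy $|\nabla\Psi|\gtrsim1$ on the support of $\psi$. For those $k$ we have $|K_k(x)|\lesssim2^{kn}(1+t2^{km_2})^{-M}$, and their sum is $O((1+t)^{-n/m_2})$. Each exceptional term obeys the same bound.
\end{proof}

\section{Strichartz Estimate}

Each estimate in Theorem \ref{t1}(a),(b) has the form
\begin{equation}\label{e18}
\|e^{it\phi(D)}\triangle_ku_0\|_\infty\lesssim|t|^{-\theta}2^{k\omega}\|u_0\|_1,
\end{equation}
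and so leads to a space-time estimate.

\begin{proposition}\label{p1}
Assume \eqref{e18} with $\theta>0$. Let $2\le p,q\le\infty$ satisfy $\frac1q=\theta(\frac12-\frac1p)$ and $(q,p)\ne(2,\infty)$. Then
\[
\|e^{it\phi(D)}\triangle_ku_0\|_{L^q_tL^p_x}\lesssim2^{k\omega(\frac12-\frac1p)}\|u_0\|_2 .
\]
\end{proposition}

\begin{proof}
Put $U(t)=e^{i2^{k\omega/\theta}t\phi(D)}\triangle_k$. This operator is bounded on $L^2$, and $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-\theta}$. Apply the theorem of Keel and Tao \cite[Theorem 1.2]{KT} and rescale time.
\end{proof}

\section{Application}

1 (Anisotropic Klein--Gordon equation). Let $\phi=F(N(\xi))$, where $F(r)=\sqrt{1+r^2}$ and $N$ is a norm, smooth away from $0$, with $\nabla^2(N^2)>0$. Then
\[
\nabla^2\phi=F'(N)\nabla^2N+F''(N)\nabla N\otimes\nabla N,\qquad\det\nabla^2\phi\sim F''(N)\big(F'(N)/|\xi|\big)^{n-1}.
\]
So (H1) and (H3) hold with $d=1$, $m_1=1$, $\alpha_1=-1$, and (H2) holds with $d=0$, $m_2=2$. Theorem \ref{t1} gives the same decay exponents as for the usual Klein--Gordon equation.

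\medskip
2 (Polynomial symbols). For a polynomial we take $d=n$, $\alpha_1=2$ and $\beta=1$ in \eqref{e2}. The resulting exponents do not depend on the degree, and no ellipticity is needed.

\begin{proposition}\label{p2}
Let $n\ge2$, and let $\phi$ be a real polynomial with $\inf_{\R^n}|\det\nabla^2\phi|>0$. Then for $k\ge0$ and $\eps>0$,
\[
\|e^{it\phi(D)}\triangle_ku_0\|_\infty\lesssim|t|^{-1}2^{k(n-2+\eps)}\|u_0\|_1.
\]
\end{proposition}

\medskip
3 (A sixth order equation). Let $Q(x)=\frac12Bx\cdot x$, where $B$ is a symmetric indefinite $d\times d$ matrix with $|\det B|=1$. For $h>0$ put $\Phi_h=Q^3+hQ$. Then $\nabla^2\Phi_h=(3Q^2+h)B+6Q\,Bx\otimes Bx$, and so
\begin{equation}\label{e19}
|\det\nabla^2\Phi_h|=(3Q^2+h)^{d-1}(15Q^2+h)\ge h^d .
\end{equation}
The gradient $(3Q^2+h)Bx$ is injective, since it maps each ray monotonically onto the image of that ray under $B$.

\begin{proposition}\label{p3}
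Let $d\ge2$.\\
{\rm(i)} Suppose that $|I(\lambda)|\le C\lambda^{-\beta}\delta^{-\gamma}$ holds with the uniformity of Theorem \ref{t2}, even if only for phases with injective gradient. Then
\[
\gamma\ge\max\Big\{\frac\beta d,\ \frac{3\beta-1}{2d}\Big\}.
\]
{\rm(ii)} For $d=2$, the factor $\delta^{-\eps}$ in \eqref{e3} cannot be omitted.\\
{\rm(iii)} For $d=n$, the symbol $\phi=Q^3+Q$ satisfies (H1) and (H3) with $m_1=6$ and $\alpha_1=2$, and for large $k$,
\[
\|e^{i\phi(D)}\triangle_k\|_{L^1\to L^\infty}\gtrsim2^{k(n-2)}.
\]
The loss $\ell_n(\beta)$ in \eqref{e2} cannot be replaced by a number smaller than $\max\{0,(\beta-1)/2\}$.
\end{proposition}

\begin{proof}
Let $v$ be the density of the image of $b\,dx$ under $Q$. Put $\rho=h^{1/2}$ and $\lambda=\rho^{-3}$. Then
\begin{equation}\label{e20}
\int e^{i\lambda\Phi_h}b\,dx=\rho\int e^{i(u^3+u)}v(\rho u)\,du .
\end{equation}
In terms of the Airy function,
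\[
\mathcal A:=\int e^{i(u^3+u)}du=2\pi3^{-1/3}{\rm Ai}(3^{-1/3})>0.
\]

(i) Take $b\ge0$ supported away from the origin and not identically zero on the cone $Q=0$. Then $v\in C_0^\infty$ and $v(0)>0$. Integrating by parts for large $|u|$, we see that \eqref{e20} equals $\rho(\mathcal Av(0)+o(1))$ as $h\to0$. So $|I(\lambda)|\sim\lambda^{-1/3}$, while \eqref{e19} allows $\delta=\lambda^{-2d/3}$. This forces $\gamma\ge(3\beta-1)/(2d)$. The phase $hQ$, with $\lambda=c/h$ and $c$ small, forces $\gamma\ge\beta/d$.

(ii) Take $Q=x_1x_2$ and $b=b_1(x_1)b_1(x_2)$, where $b_1$ is an even cutoff equal to $1$ near $0$. Then $v(s)=\int b_1(x)b_1(s/x)\,dx/|x|$ is even, $|v'(s)|\lesssim1/|s|$, and $v(s)=2\log(1/|s|)+O(1)$ near $0$. In particular $|v(\rho u)-v(\rho)|\lesssim\big|\log|u|\big|$. One integration by parts on $|u|\ge1$ shows that \eqref{e20} equals $\rho\mathcal Av(\rho)+O(\rho)$. This has size $\lambda^{-1/3}\log\lambda$, whereas $\lambda^{-1}\delta^{-1/2}=\lambda^{-1/3}$.

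(iii) The hypotheses follow from \eqref{e19}. At $t=1$ and $x=0$, the kernel is $c\,2^{kn}$ times \eqref{e20}, with $b=\psi$ and $\rho=2^{-2k}$. As in (i), it has size $2^{k(n-2)}$. With a loss $\ell$, the bound \eqref{e2} at $t=1$ reads $2^{k(n-2\beta+4\ell+4\eps)}$, so $\ell\ge(\beta-1)/2$. The symbol $\phi=Q$ satisfies the same hypotheses, and at $t=c2^{-2k}$ it forces $\ell\ge0$.
\end{proof}

\end{document}
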